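\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Finite surgeries on $(-2,p,q)$ pretzel knots]{Finite surgeries on $(-2,p,q)$ pretzel knots: an elementary argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the $(-2,p,q)$ pretzel knots with $p,q \geq 5$ odd have no non-trivial finite surgery. An Euler characteristic count on a plane graph disposes of all but five slopes, for all $p$ and $q$ at once. Four of the five are excluded by an explicit representation by $2 \times 2$ matrices, and the last by an incompressible torus. The proof needs no character varieties, hyperbolic geometry, Floer homology, geometrization, or computer calculation.
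\end{abstract}

\maketitle

A Dehn surgery is \emph{finite} if the manifold it produces has finite fundamental group. Mattman~\cite{m} determined the finite surgeries on hyperbolic $(p,q,r)$ pretzel knots apart from one family. That family was settled by Futer, Ishikawa, Kabaya, Mattman, and Shimokawa~\cite{fikms} and, independently, by Ichihara and Jong~\cite{ij}. The purpose of this note is to give an elementary proof of their result.

\begin{thm}
\label{thmmain}
If $p$ and $q$ are odd and $5 \leq p \leq q$, then every non-trivial Dehn surgery on the $(-2,p,q)$ pretzel knot has infinite fundamental group.
\end{thm}

Write the surgery slope as $2(p+q)+s$ with $s \in \Q$. The proof rests on one observation. Suppose that a group contains an element $X$ and involutions $P$, $Q$ such that $(PX)^p = (QX)^q = 1$, and that $X$ commutes with its conjugate by $g = PQ$. Then the knot group maps to this group, with the meridian going to $X$ and the slope $2(p+q)$ going to the ``second difference'' $(gXg^{-1})X^{-2}(g^{-1}Xg)$. If $X$ is a translation and $g$ rescales it by $\kappa$, the surgery relation is therefore just
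$$\kappa + \kappa^{-1} = 2-s.$$
Unless $s \in \{0,1,2,3,4\}$, the number $\kappa$ is not a root of unity. We show that $P$ and $Q$ can then be adjoined to the affine group generated by $X$ and $g$ without collapsing it, so that the meridian has infinite order after surgery. When $s$ is a positive integer, we instead realise $X$, $P$, $Q$ by matrices over a finite ring.

The proof in~\cite{fikms} combines the 6-theorem, the Culler-Shalen norm, and separate machine calculations of ideal points for three small knots. The proof in~\cite{ij} is a brief calculation of the Alexander polynomial, but it depends on Ozsv\'ath and Szab\'o's Heegaard Floer theorem on L-space surgeries~\cite{os}, on their rational surgery formula, and on Perelman's theorem that a manifold with finite fundamental group is elliptic. Here, all but five slopes require only the Wirtinger presentation and van Kampen's lemma. For those five we quote three classical facts: Whitehead's cut vertex lemma, the handle addition lemma, and Milnor's list of finite $3$-manifold groups.

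Several of our ingredients have a history. The closest precedent is in~\cite{m} and \cite[Section~1]{fikms}, where certain integral slopes are excluded by mapping onto groups of Coxeter that are infinite by work of Edjvet and Juh\'asz~\cite{e,ej}. In those quotients the meridian has finite order. Our homomorphisms factor through Brunner's Artin quotient of the knot group~\cite{br} (see also~\cite{bbk}). Parabolic representations over finite fields go back to Riley~\cite{r}; compare also Hoffman's use of integral representations in the study of surgeries~\cite{hof}. Pictures and the weight test are standard tools for relative presentations~\cite{bp,how}. The slope $2(p+q)$ is toroidal by a theorem of Wu~\cite{w}, and we include a proof only for completeness.

Section~\ref{seclem} contains the observation above and treats $s=0$. Positive integers $s$ are treated in Section~\ref{secint}, and all $s \notin \{0,1,2,3,4\}$ in Section~\ref{secweight}. Thus Theorem~\ref{thmmain} follows from Lemma~\ref{lemzero} and Theorems~\ref{thmint} and~\ref{thmgen}.

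\section{\label{seclem}Lemmas}

Throughout, $K$ is the $(-2,p,q)$ pretzel knot, with $p = 2k+1$, $q = 2l+1$, and $k,l \geq 2$, and $M$ is its exterior.

\subsection{The knot group}

The pretzel diagram exhibits $K$ as the boundary of a surface $F$ made of an upper and a lower disk joined by bands with $-2$, $p$, and $q$ half twists. Let $x,y,z$ be the Wirtinger meridians of the three arcs of $K$ on the upper disk, named so that
$$a = zx, \qquad b = yx, \qquad c = yz^{-1} = ba^{-1}$$
encircle the $p$, $q$, and $-2$ bands respectively. Starting from the arc $x$, the knot runs along the bands $p,-2,p,q,-2,q$, passing under the opposite edge of the band $k+1,1,k,l+1,1,l$ times. The meridian is conjugated in turn by $a^{k+1}, c, a^k, b^{l+1}, c^{-1}, b^l$. Equating the two expressions for each arc on the lower disk gives the usual presentation (as in~\cite{fikms}): $\pi_1(M)$ has generators $x,y,z$ and relations
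\begin{equation}
\label{eqrel}
c^{-1}zc = a^{k+1}xa^{-k-1}, \quad a^kza^{-k} = b^{-l-1}yb^{l+1}, \quad c^{-1}yc = b^{-l}xb^l.
\end{equation}
The boundary of a slightly enlarged copy of $F$ is the longitude
\begin{equation}
\label{eqlong}
\lambda = (b^lc^{-1}b^{l+1})(a^kca^{k+1}) = b^lab^la^kba^k.
\end{equation}
Its exponent sum in $x,y,z$, and hence its slope, is $2(p+q)$. For $s = m/n$ in lowest terms, the fundamental group of $2(p+q)+s$ surgery is therefore
$$G_s = \pi_1(M)/\langle\!\langle x^m\lambda^n \rangle\!\rangle.$$

In the next lemma, $\ve$ will be either the identity or the matrix $-I$.

\begin{lemma}
\label{lemhom}
Let $X,P,Q$ be elements of a group, and put $g = P^{-1}Q$. Suppose that $P^2 = Q^2 = \ve$ is central, that $\ve^2 = (PX)^p = (QX)^q = 1$, and that $X$ commutes with $gXg^{-1}$. Then
$$x \mapsto X, \qquad y \mapsto QXQ^{-1}, \qquad z \mapsto PXP^{-1}$$
defines a homomorphism on $\pi_1(M)$, and $\lambda \mapsto X^{-2}(g^{-1}Xg)(gXg^{-1})$.
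\end{lemma}

\begin{proof}
We use the same letters for words and their images. Since $a = \ve(PX)^2$ and $b = \ve(QX)^2$, we have
$$a^k = \ve^k(PX)^{-1}, \quad a^{k+1} = \ve^{k+1}PX, \quad b^l = \ve^l(QX)^{-1}, \quad b^{l+1} = \ve^{l+1}QX.$$
Also $y = P(gXg^{-1})P^{-1}$ commutes with $z = PXP^{-1}$. So the relations~\eqref{eqrel} read $z=z$, $X=X$, and $y=y$. The two factors of $\lambda$ become
\begin{align*}
b^lc^{-1}b^{l+1} &= \ve X^{-1}(Q^{-1}zy^{-1}Q)X = \ve X^{-1}(g^{-1}Xg), \\
a^kca^{k+1} &= \ve X^{-1}(P^{-1}yz^{-1}P)X = \ve X^{-1}(gXg^{-1}). \qedhere
\end{align*}
\end{proof}

\subsection{$2(p+q)$ surgery}

The \emph{Whitehead graph} of a cyclically reduced word in $a,b$ has vertices $a^{\pm1}, b^{\pm1}$ and an edge from $u$ to $v^{-1}$ for each cyclically consecutive pair of letters $uv$. Whitehead's lemma (see~\cite{s}) says that if the word is conjugate into a proper free factor, then this graph is disconnected or has a cut vertex. The handle addition lemma of Przytycki and Jaco~\cite{j} says that if $J$ is a simple closed curve on the boundary of a genus two handlebody $W$ and $\partial W \setminus J$ is incompressible in $W$, then attaching a $2$-handle along $J$ gives a manifold with incompressible boundary.

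\begin{lemma}
\label{lemzero}
The group $G_0$ is infinite.
\end{lemma}

\begin{proof}
The surface $F$ is a once-punctured Klein bottle. Its exterior $W$ is a handlebody whose group is free on $a,b$, and $\lambda$ lies on $\partial W$. In the surgered manifold $F$ caps off to a Klein bottle. A regular neighbourhood of this Klein bottle is a twisted $I$-bundle with incompressible boundary torus $T$, and the other side of $T$ is $W$ with a $2$-handle attached along $\lambda$ (cf.~\cite[Section~2]{ijk}).

As $k,l \geq 2$, the word~\eqref{eqlong} contains $aa$, $ba$, $bb$, and $ab$. So its Whitehead graph contains the cycle $a, a^{-1}, b, b^{-1}$, and $\lambda$ lies in no proper free factor. Thus $\lambda$ meets every essential disk of $W$, that is, $\partial W \setminus \lambda$ is incompressible. By the handle addition lemma $T$ is incompressible on both sides, and $G_0$ contains $\Z^2$.
\end{proof}

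\section{\label{secint}The slopes $2(p+q)+m$}

The goal of this section is

\begin{thm}
\label{thmint}
The group $G_m$ is infinite for every integer $m \geq 1$.
\end{thm}

We use the following consequence of Milnor's list~\cite{mi}, as refined by Lee~\cite{le} (see also~\cite{bz}). It predates geometrization.

\begin{lemma}[Milnor, Lee]
\label{lemmilnor}
If the fundamental group of a closed orientable $3$-manifold is finite and has cyclic abelianisation, then its quotient by its centre is trivial, dihedral, $A_4$, $S_4$, or $A_5$.
\end{lemma}

\subsection{A parabolic representation}

Every odd number greater than $3$ has a divisor that is either $9$ or a prime greater than $3$. Choose such divisors $p_0$ of $p$ and $q_0$ of $q$. Choose roots of unity $\zeta$ and $\xi$ of orders $p_0$ and $q_0$ with $\xi \neq \zeta^{\pm1}$; this is possible as there are at least four candidates for $\xi$. Put
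$$u = \zeta+\zeta^{-1}, \qquad v = \xi+\xi^{-1}, \qquad \delta = \Bigl(\frac uv - \frac vu\Bigr)^2.$$
Since $\zeta$ has odd order, $u = \zeta^{-1}(1-\zeta^4)/(1-\zeta^2)$ is a unit of $\Z[\zeta,\xi]$, and so is $v$. Both are totally real, and $u^2 \neq v^2$ because $\xi^2 \neq \zeta^{\pm2}$. Hence $\delta$ is an algebraic integer all of whose conjugates are positive.

Consider the matrices
$$X = \begin{pmatrix} 1&1\\0&1 \end{pmatrix}, \qquad
P = \begin{pmatrix} 0&-u^{-1}\\u&0 \end{pmatrix}, \qquad
Q = \begin{pmatrix} 0&-v^{-1}\\v&0 \end{pmatrix}.$$
Here $P^2 = Q^2 = -I$, the eigenvalues of $PX$ and $QX$ are $\zeta^{\pm1}$ and $\xi^{\pm1}$, and $g = \mathrm{diag}(v/u,u/v)$. So Lemma~\ref{lemhom} applies and gives
$$y \mapsto \begin{pmatrix} 1&0\\-v^2&1 \end{pmatrix}, \qquad
z \mapsto \begin{pmatrix} 1&0\\-u^2&1 \end{pmatrix}, \qquad
\lambda \mapsto \begin{pmatrix} 1&\delta\\0&1 \end{pmatrix}.$$
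Over the ring $R = \Z[\zeta,\xi]/(m+\delta)$, this is a representation $G_m \to SL(2,R)$. Let $\bar G$ be its image modulo scalar matrices.

\begin{lemma}
\label{lembar}
In $\bar G$, the elements $y$ and $z$ commute and are distinct, and $a$ and $b$ are non-trivial, with orders dividing $p_0$ and $q_0$. The centre of $G_m$ maps trivially to $\bar G$.
\end{lemma}

\begin{proof}
If $y = z$, then $u^2 = v^2$ in $R$, so $m+\delta$ divides $\delta$. But all conjugates of $\delta/(m+\delta)$ lie strictly between $0$ and $1$, so it is not an algebraic integer. Thus $y \neq z$, and in particular $R \neq 0$. The matrices $a = -(PX)^2$ and $b = -(QX)^2$ have upper right entry $1$, so they are not scalar. Finally, as $u$ is a unit, a matrix commuting with $x$ and $z$ is scalar.
\end{proof}

\subsection{Finite surgeries of slope $2(p+q)+m$}

\begin{proof}[Proof of Theorem~\ref{thmint}]
Suppose $G_m$ is finite. Then $\bar G$ is a quotient of one of the groups in Lemma~\ref{lemmilnor}. It is generated by the conjugate elements $x,y,z$, and $y \neq z$, so it is not abelian. If it were dihedral, then $x,y,z$ would be reflections and its order would be twice an odd number, so the distinct reflections $y$ and $z$ could not commute. Thus $\bar G$ is $A_4$, $S_4$, or $A_5$. Its elements have order at most $5$, so $p_0,q_0 \in \{5,9\}$ by Lemma~\ref{lembar}.

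Suppose $p_0 = 9$. Then $a$, and hence $PX$, has order $3$ modulo scalars. Since $(PX)^3 = (u^2-1)PX - uI$, we get $u^2 = 1$ in $R$. The identity $u^3-3u+1 = 0$ now gives $2u = 1$, and squaring gives $3=0$. So $y$ and $z$ are distinct commuting elements of order $3$. As $9$ does not divide $|\bar G|$, they are mutually inverse, that is, $v^2 = -1$. Then $b = yx$ has trace $2-v^2 = 0$, so $b^2 = -I$. This contradicts Lemma~\ref{lembar}. The case $q_0 = 9$ is symmetric.

If $p_0 = q_0 = 5$, then $u$ and $v$ are $(-1\pm\sqrt5)/2$ and $\delta = 5$. So $x$ has order $m+5 > 5$ in $\bar G$, again a contradiction.
\end{proof}

\section{\label{secweight}The weight test}

The remaining slopes are covered by

\begin{thm}
\label{thmgen}
If $s \in \Q \setminus \{0,1,2,3,4\}$, then the meridian has infinite order in $G_s$.
\end{thm}

\subsection{A relative presentation}

Choose $\kappa \in \C$ with $\kappa+\kappa^{-1} = 2-s$. It is not a root of unity, since otherwise the rational number $2-s$ would be an integer in $[-2,2]$. Let $H = \C^2 \rtimes \langle g \rangle$, where $g$ acts by $\mathrm{diag}(\kappa,\kappa^{-1})$. Let $X = (1,1) \in \C^2$, and set
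$$\Gamma = \langle H, P \mid P^2, \ (Pg)^2, \ (PX)^p, \ (PgX)^q \rangle.$$

\begin{prop}
\label{propembed}
The natural map $H \to \Gamma$ is injective.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thmgen}]
Apply Lemma~\ref{lemhom} in $\Gamma$ with $Q = Pg$. The image of $\lambda$ is the vector $(\kappa+\kappa^{-1}-2)X = -sX$. So for $s = m/n$ the element $x^m\lambda^n$ dies, and we obtain a homomorphism $G_s \to \Gamma$. It sends $x$ to $X$, which has infinite order by Proposition~\ref{propembed}.
\end{proof}

To prove the proposition, we first exclude some relations in $H$. In a word in $g^{\pm1}$ and $X^{\pm1}$, each letter $X^{\pm1}$ has a \emph{sign} $\pm$ and a \emph{height} $h$, the exponent sum of $g$ in the part of the word before it. Let $f(\tau) = \sum \pm\tau^h$, with one term for each such letter. The word is trivial in $H$ exactly when $g$ has exponent sum zero and $f(\kappa) = f(\kappa^{-1}) = 0$. In that case, a cyclic permutation of the word shifts all heights by the same amount.

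\begin{lemma}
\label{lemshort}
Suppose $f(\kappa) = f(\kappa^{-1}) = 0$.
\begin{enumerate}
\item If $f$ is a sum of one, two, or three terms $\pm\tau^h$, then there are two terms, with equal heights and opposite signs.
\item If $i,j \geq 1$ are integers with $|i-j| \leq 1$, then $f$ is neither $i-j\tau$ nor $i-j\tau\pm\tau^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) One term cannot vanish, and the case of two terms holds because $\kappa^d \neq \pm1$ for $d \neq 0$. Three terms give an equation $1\pm\kappa^d = \pm\kappa^h$ (with independent signs) and the same equation for $\kappa^{-1}$. Multiplying these gives $\kappa^d+\kappa^{-d} = \pm1$, which would make $\kappa$ a root of unity.

(2) The first polynomial has only one root, and $\kappa \neq \kappa^{-1}$. The second gives $i-j\kappa = \mp\kappa^h$ and $i-j\kappa^{-1} = \mp\kappa^{-h}$. The product of these equations is $(i-j)^2+sij = 1$, so $i=j$ because $s \neq 0$. Their quotient is then $-\kappa = \kappa^{2h}$, which would make $\kappa$ a root of unity.
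\end{proof}

\subsection{Pictures}

Suppose Proposition~\ref{propembed} is false. Then some non-trivial $\gamma \in H$ is a product, in $H * \langle P \mid P^2 \rangle$, of conjugates of the words $(Pw)^d$, where
$$(w,d) = (g^{\pm1},2), \quad (X^{\pm1},p), \quad \text{or} \quad ((gX)^{\pm1},q).$$
Choose $\gamma$ and this product so that the number of factors is least.

The product is represented by a \emph{picture}, the dual of a van Kampen diagram (see~\cite{bp,how}). This is a graph in the interior of a disk. Each factor $(Pw)^d$ gives a vertex of valence $d$, all of whose corners carry the \emph{label} $w$. The edges stand for the letter $P$, and are unoriented because $P = P^{-1}$. A circle missing the graph represents an element of $H$ which is a product of conjugates of the relators it encloses, and the boundary of the disk represents $\gamma$.

Minimality has the two usual consequences. First, no edge joins vertices with inverse labels, as two such vertices cancel. Second, the graph is connected. Otherwise, some circle missing the graph encloses some but not all of the vertices. By minimality it represents $1 \in H$, and its contents can be erased, shortening the product. Thus every face other than the outer one is a disk, and the labels read around it have product $1$ in $H$. Call these faces \emph{inner}.

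The graph is not a cycle of $2$-valent vertices, since its inner face would then read a non-zero power of $g$. Erase the $2$-valent vertices, merging the edges that meet there. Each edge of the new graph carries a power $g^e$, which is read by the faces on both of its sides. Adjacent erased vertices had equal labels, so $e = 0$ only if nothing was erased from the edge. Hence
\begin{equation}
\label{eqreduced}
\text{an edge joining vertices with inverse labels has } e \neq 0.
\end{equation}
The remaining vertices are \emph{$p$-vertices}, labelled $X^{\pm1}$, and \emph{$q$-vertices}, labelled $(gX)^{\pm1}$; we distinguish the two types even when $p=q$. Each corner contributes one letter $X^{\pm1}$ to the word of its face, and so has a sign and a height. A \emph{bigon} will mean an inner face with two corners. An edge is \emph{thick} if it is a side of a bigon, and \emph{thin} otherwise.

\begin{lemma}
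\label{lembigon}
A side of a bigon joins a $p$-vertex and a $q$-vertex of opposite signs. In the face across this side, the corner at the $q$-vertex is one higher than the corner at the $p$-vertex. In particular, that face is not a bigon.
\end{lemma}

\begin{proof}
Say the bigon reads $w_1g^ew_2$ along this side, so that the other face reads $w_2g^ew_1$. By Lemma~\ref{lemshort}(1), the two letters $X^{\pm1}$ in $w_1g^ew_2$ have opposite signs, and the powers of $g$ between them cancel. If the vertices have the same type, this means $w_2 = w_1^{-1}$ and $e=0$, contrary to~\eqref{eqreduced}. There remain four possibilities:
$$
\begin{array}{c|c|c|c}
w_1 & e & w_2 & w_2g^ew_1 \\ \hline
gX & 0 & X^{-1} & X^{-1}gX \\
X^{-1} & -1 & gX & gXg^{-1}X^{-1} \\
X & 0 & X^{-1}g^{-1} & X^{-1}g^{-1}X \\
X^{-1}g^{-1} & 1 & X & XgX^{-1}g^{-1}
\end{array}
$$
The heights can be read from the last column.
\end{proof}

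\subsection{Applying the weight test}

\begin{proof}[Proof of Proposition~\ref{propembed}]
In the graph above, give each corner of a bigon the angle $\theta = 0$. Give any other corner the angle $\pi$ if both of its sides are thick, and $\pi/2$ if not. There are twice as many corners as edges, so Euler's formula says
\begin{equation}
\label{eqeuler}
\sum_{\text{vertices}} \Bigl(2\pi - \sum \theta\Bigr) + \sum_{\text{faces}} \Bigl(2\pi - \sum (\pi-\theta)\Bigr) = 4\pi,
\end{equation}
where the inside sums run over the corners of the vertex or face. The outer face contributes at most $2\pi$. We will obtain a contradiction by showing that no other term is positive.

\emph{Vertices.} A vertex has at least five corners. If at most one is in a bigon, the others have total angle at least $4\cdot\pi/2$. Otherwise, since no two bigon corners are adjacent (Lemma~\ref{lembigon}), they divide the other corners into at least two runs. A run of length one has angle $\pi$, and a longer run has total angle at least $\pi$. Either way $\sum\theta \geq 2\pi$.

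\emph{Inner faces.} A bigon contributes $0$. Any other inner face has at least four corners by Lemma~\ref{lemshort}(1), and it suffices to show that at least four of them are right angles. Suppose not. Both ends of a thin side are right angles, so the face has at most two thin sides, and if there are two then they are consecutive. Hence the thick sides form a path or cycle that passes through all the corners with at most one exception.

By Lemma~\ref{lembigon}, the corners along this path alternate between $p$-vertices and $q$-vertices. The former all have the same sign and the same height, and the latter have the opposite sign and are one higher. Say there are $i$ of the former and $j$ of the latter, so that $i,j \geq 1$ and $|i-j| \leq 1$. Up to a sign and a power of $\tau$, the polynomial of the face is then $i-j\tau$ or $i-j\tau\pm\tau^h$. This contradicts Lemma~\ref{lemshort}(2).

So the left side of~\eqref{eqeuler} is at most $2\pi$, which is absurd.
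\end{proof}

\begin{rem}
The hypothesis $p,q \geq 5$ is used once in each of the three arguments: for the subwords $aa$ and $bb$ of $\lambda$, for the choice of $p_0$ and $q_0$, and for the five corners at a vertex. It cannot be dropped, as the $(-2,3,7)$ pretzel knot has finite surgeries at $s = -1,-2,-3$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bbk} S.~Baader, R.~Blair, and A.~Kjuchukova, \emph{Coxeter groups and meridional rank of links}, arXiv:1907.02982.

\bibitem{bp} W.~A.~Bogley and S.~J.~Pride, \emph{Aspherical relative presentations}, Proc. Edinburgh Math. Soc. \textbf{35} (1992), 1--39.

\bibitem{bz} S.~Boyer and X.~Zhang, \emph{Finite Dehn surgery on knots}, J. Amer. Math. Soc. \textbf{9} (1996), 1005--1050.

\bibitem{br} A.~M.~Brunner, \emph{Geometric quotients of link groups}, Topology Appl. \textbf{48} (1992), 245--262.

\bibitem{e} M.~Edjvet, \emph{On certain quotients of the triangle groups}, J. Algebra \textbf{169} (1994), 367--391.

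\bibitem{ej} M.~Edjvet and A.~Juh\'asz, \emph{The groups $G^{m,n,p}$}, J. Algebra \textbf{319} (2008), 248--266.

\bibitem{fikms} D.~Futer, M.~Ishikawa, Y.~Kabaya, T.~W.~Mattman, and K.~Shimokawa, \emph{Finite surgeries on three-tangle pretzel knots}, Algebr. Geom. Topol. \textbf{9} (2009), 743--771; arXiv:0809.4278.

\bibitem{hof} N.~Hoffman, \emph{Small knot complements, exceptional surgeries, and hidden symmetries}, arXiv:1110.3863.

\bibitem{how} J.~Howie, \emph{The quotient of a free product of groups by a single high-powered relator. I. Pictures. Fifth and higher powers}, Proc. London Math. Soc. \textbf{59} (1989), 507--540.

\bibitem{ij} K.~Ichihara and I.~D.~Jong, \emph{Cyclic and finite surgeries on Montesinos knots}, Algebr. Geom. Topol. \textbf{9} (2009), 731--742; arXiv:0807.0905.

\bibitem{ijk} K.~Ichihara, I.~D.~Jong, and Y.~Kabaya, \emph{Exceptional surgeries on $(-2,p,p)$-pretzel knots}, arXiv:1102.1118.

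\bibitem{j} W.~Jaco, \emph{Adding a $2$-handle to a $3$-manifold: an application to property $R$}, Proc. Amer. Math. Soc. \textbf{92} (1984), 288--292.

\bibitem{le} R.~Lee, \emph{Semicharacteristic classes}, Topology \textbf{12} (1973), 183--199.

\bibitem{m} T.~W.~Mattman, \emph{Cyclic and finite surgeries on pretzel knots}, J. Knot Theory Ramifications \textbf{11} (2002), 891--902; arXiv:math/0102050.

\bibitem{mi} J.~Milnor, \emph{Groups which act on $S^n$ without fixed points}, Amer. J. Math. \textbf{79} (1957), 623--630.

\bibitem{os} P.~Ozsv\'ath and Z.~Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005), 1281--1300.

\bibitem{r} R.~Riley, \emph{Homomorphisms of knot groups on finite groups}, Math. Comp. \textbf{25} (1971), 603--619.

\bibitem{s} J.~R.~Stallings, \emph{Whitehead graphs on handlebodies}, Geometric group theory down under (Canberra, 1996), de Gruyter, Berlin, 1999, 317--330.

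\bibitem{w} Y.-Q.~Wu, \emph{The classification of toroidal Dehn surgeries on Montesinos knots}, Comm. Anal. Geom. \textbf{19} (2011), 305--345.

\end{thebibliography}

\end{document}
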